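\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,stmaryrd,hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\title{The Hodge theory of multiplicity free Hamiltonian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hamiltonian group actions, multiplicity free manifolds, hard Lefschetz, symplectic contraction, symplectic cuts}

\begin{document}
\maketitle

\begin{abstract}
We show that every compact multiplicity free Hamiltonian manifold satisfies the hard Lefschetz theorem and the Hodge-Riemann relations, although it need not have an invariant K\"ahler structure. This follows from a local-to-global principle that holds in any complexity: when a maximal torus has isolated fixed points, it is enough that the manifold be K\"ahler near each fiber of the invariant moment map. We end by constructing polarized Hodge structures on non-abelian symplectic cuts of K\"ahler manifolds.
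\end{abstract}

\section{Introduction}

Compact Hamiltonian manifolds with large symmetry groups closely resemble projective varieties. For toric manifolds the resemblance is exact, since they are all K\"ahler \cite{delzant}. Their non-abelian counterparts are the multiplicity free manifolds, whose reduced spaces are points. These are classified by the local theory of spherical varieties \cite{knop}, yet Woodward \cite{woodward98}, following Tolman \cite{tolman}, found one with no invariant K\"ahler structure (see \cite{cpvs} for a general criterion). It is natural to ask whether this failure can be seen in cohomology.

A maximal torus acts on a multiplicity free manifold with isolated fixed points, so this is a case of a question of Karshon \cite[Problem 4.2]{birs}: does a compact Hamiltonian circle manifold with isolated fixed points satisfy the hard Lefschetz theorem? Tolman asked the weaker question of whether its even Betti numbers are unimodal \cite[Problem 4.3]{birs}. Hard Lefschetz is known in dimension four \cite{karshon}, for semifree actions \cite{cho-semifree}, and for six-dimensional index increasing GKM manifolds \cite{ck-gkm}. Unimodality is known in dimensions eight and ten \cite{ck-eight,cho-ten}. Without isolated fixed points, hard Lefschetz can fail in dimension six \cite{cho-hl}.

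Our starting point is the symplectic contraction of Hilgert-Manon-Martens \cite{hmm}, which Lane \cite{lane} identified with the quotient by a stratified null foliation. Contraction shows that a Hamiltonian manifold can be degenerated, so as to acquire an extra torus action, even when it is not algebraic. In algebraic geometry, the Hodge theory of a variety can be recovered from the components of a normal crossing degeneration, and that argument is linear algebra. The contraction is too singular for the argument to apply directly. We therefore use its torus action one circle at a time, collapsing the null foliation of a single hypersurface at each step, until all the pieces are K\"ahler.

Let $K$ be a compact connected Lie group with maximal torus $T$ and positive Weyl chamber $\Delta$. Let $(M,\omega,\mu)$ be a compact Hamiltonian $K$-manifold of dimension $2n$, and let $\psi\colon M\to\Delta$ send $m$ to the point of $\Delta$ conjugate to $\mu(m)$. We say that $M$ is \emph{locally K\"ahler over $\Delta$} if every fiber of $\psi$ has an invariant neighbourhood with an invariant complex structure for which $\omega$ is K\"ahler. These complex structures need not be related on overlaps. We prove that:
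\begin{enumerate}[i)]
\item if $M$ is multiplicity free, then $[\omega]^{n-k}\colon H^k(M)\to H^{2n-k}(M)$ is an isomorphism for all $k\le n$, and
$$(-1)^p\int_M x^2\,\omega^{n-2p}>0$$
for every non-zero $x\in H^{2p}(M)$ with $2p\le n$ and $x\,[\omega]^{n-2p+1}=0$ (Theorem \ref{th:mf});
\item the same holds, in any dimension and complexity, if $M$ is locally K\"ahler over $\Delta$ and $T$ has isolated fixed points (Theorem \ref{th:local}); and
\item if $M$ is multiplicity free and a closed connected subgroup $H\le K$ acts on a compact K\"ahler manifold $N$ in a holomorphic and Hamiltonian way, then every regular quotient $(N\times M)\sslash_0H$ carries a polarized Hodge structure (Theorem \ref{th:quotient}).
\end{enumerate}

These results have several consequences. First, the questions of Karshon and Tolman have positive answers for all multiplicity free manifolds, of every compact connected group. Second, a counterexample to Karshon's question would have to lack an invariant K\"ahler structure already near a single level set of the moment map. It cannot be made by gluing K\"ahler pieces over the moment image, as Tolman's example was. Finally, Woodward's non-abelian cutting, which can destroy invariant K\"ahler structures, preserves Hodge theory in all degrees (Corollary \ref{cor:cut}).

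In Section \ref{s:cut} we show that Hodge theory passes from the pieces of a cut to the whole. In Section \ref{s:local} we show that a manifold which is locally K\"ahler over $\Delta$ can be cut into K\"ahler pieces. In Section \ref{s:hodge} we deduce the results above.

\section{Collapsing the null foliation of a hypersurface}\label{s:cut}

Cutting produces orbifolds, so we work with orbifolds throughout. They have pure dimension, but may be disconnected, empty, or non-effective. Cohomology has real coefficients. The cross-section theorem, the local normal form, and the Morse theory of moment maps all hold for orbifolds \cite{lt,lmtw,meinrenken}, as does Kirwan's surjectivity theorem \cite{kirwan}, with the same proof.

Let $(X,\omega)$ be a compact symplectic orbifold of dimension $2n$. A \emph{polarized Hodge structure} on $X$ is a real Hodge structure of weight $k$ on each $H^k(X)$ with the following properties. Multiplication by $[\omega]$ has type $(1,1)$. The Poincar\'e pairing pairs $H^{p,q}$ only with $H^{n-p,n-q}$. For $p+q=k\le n$,
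\begin{equation}\label{HR}
i^{p-q}(-1)^{k(k-1)/2}\int_X x\,\bar x\,\omega^{n-k}>0
\end{equation}
for every non-zero $x\in H^{p,q}$ that is \emph{primitive}, meaning that $x[\omega]^{n-k+1}=0$.

This implies hard Lefschetz. Indeed, the kernel of $[\omega]^{n-k}$ on $H^k$ is a sub-Hodge structure of primitive classes on which \eqref{HR} vanishes, so it is zero, and Poincar\'e duality gives surjectivity. Compact K\"ahler orbifolds have polarized Hodge structures \cite{baily,wz}. A Hodge structure is \emph{Hodge-Tate} if $H^{p,q}=0$ for $p\ne q$, in which case \eqref{HR} is the inequality in the introduction.

Let $f$ be a continuous function on $X$ which is smooth, and generates a circle action, on a neighbourhood of $\{f\ge a\}$. Suppose that $a$ is a regular value. The leaves of the null foliation of $S=f^{-1}(a)$ are the circle orbits. Collapsing them gives a map
$$\pi\colon X\to X_0=X_+\cup_DX_-,$$
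where $D=S/S^1$, and $X_+$, $X_-$ are the images of $\{f\ge a\}$, $\{f\le a\}$. The spaces $X_\pm$ and $D$ are compact symplectic orbifolds \cite{lerman}, which we call the \emph{pieces} of the cut. Let
$$r\colon H^*(X_+)\oplus H^*(X_-)\to H^*(D),\qquad r(x_+,x_-)=x_+|_D-x_-|_D.$$
Let $g$ be the adjoint of $r$ for the Poincar\'e pairings, where the direct sum has the sum of the two pairings. It raises degrees by two. Both maps commute with multiplication by the symplectic classes.

\begin{Lemma}\label{lem:cohomology}
The map $r$ is surjective, $H^*(X_0)=\ker r$, and $rg=0$. The map $\pi^*$ induces an isomorphism $\ker r/\im g\cong H^*(X)$ that preserves the Poincar\'e pairing and the symplectic class.
\end{Lemma}

\begin{proof}
The circle acts on all of $X_+$. Its moment map $f$ is a perfect Morse-Bott function, and $D$ is the minimum set on the components that meet it. Thus $H^*(X_+)\to H^*(D)$ is surjective. It follows that $r$ is surjective, $g$ is injective, and $H^*(X_0)=\ker r$ by Mayer-Vietoris.

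Identify a neighbourhood of $S$ with $S\times(-\varepsilon,\varepsilon)$ so that $\omega=\omega_D+d(\tau\theta)$, where $\tau=f-a$ and $\theta$ is a connection form on $S\to D$. An element of $\ker r$ is represented by closed forms on $X_\pm$ which, near $D$, are pulled back from one form on $D$. Together they define a closed form on $X$ representing the image under $\pi^*$. Hence $\pi^*$ preserves the pairing. Let $\rho(\tau)$ be a cutoff function with small support, equal to $1$ near $0$. Subtracting $d(\rho\tau\theta)$ from the symplectic forms on $X$ and $X_\pm$ shows that $\pi^*$ preserves the symplectic class.

For a closed form $y$ on $D$, let $\eta=d(\rho\theta\wedge y)$. Near $S$ this form equals $d\theta\wedge y$, which is pulled back from $D$. So $\eta$ defines an element of $\ker r$, and $\pi^*$ kills this element because $\eta$ is exact on $X$. Let $x_\pm$ be closed forms on $X_\pm$ that are pulled back from $D$ on the support of $\rho$. Only the term $\rho'\,d\tau\wedge\theta\wedge y$ contributes to $\int_{X_\pm}\eta\wedge x_\pm$, and integrating over $\tau$ and the circle gives $\pm C\int_Dy\wedge x_\pm$ for a universal constant $C\neq0$. The element defined by $\eta$ is therefore $Cg(y)$. Thus $rg=0$ and $\im g\subseteq\ker\pi^*$.

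The fibers of $\pi$ are oriented circles over $D$ and points elsewhere, so the Leray spectral sequence is an exact sequence
$$\cdots\to H^{k-2}(D)\xrightarrow{\partial}H^k(X_0)\xrightarrow{\pi^*}H^k(X)\to H^{k-1}(D)\xrightarrow{\partial}\cdots.$$
Since $\im g\subseteq\im\partial$ and $g$ is injective, $\partial$ is injective with the same image as $g$. Hence $\pi^*$ is surjective with kernel $\im g$.
\end{proof}

The next proposition is the simplest case of the linear algebra used for semistable degenerations by Saito \cite{saito} and Guill\'en-Navarro Aznar \cite{gna}.

\begin{Proposition}\label{prop:gluing}
Suppose that $X_+$, $X_-$ and $D$ have polarized Hodge structures for which $r$ is a morphism. Then the Hodge structure on $\ker r/\im g$ is a polarized Hodge structure on $X$.
\end{Proposition}

\begin{proof}
The adjoint $g$ has type $(1,1)$, so the subquotient has a Hodge structure, and only \eqref{HR} needs proof. Write $\ell$ for multiplication by the symplectic class. Let $x\in\ker r$ have type $(p,q)$, with $p+q=k\le n$, and suppose that it represents a non-zero primitive class on $X$. Then $\ell^{n-k+1}x=g(y)$ for some $y\in H^{2n-k}(D)$ of type $(n-q,n-p)$.

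Since $D$ has dimension $2n-2$, hard Lefschetz on $D$ gives $y=\ell^{n-k+1}z$ with $z$ of type $(p-1,q-1)$. (If $k<2$ then $y=0$, and we take $z=0$.) The element $x-g(z)$ is non-zero, has type $(p,q)$, and is primitive in $H^*(X_+)\oplus H^*(X_-)$. So it satisfies \eqref{HR}. It represents the same class on $X$ as $x$, and Lemma \ref{lem:cohomology} completes the proof.
\end{proof}

\subsection{Thimm cuts}

Now let $(X,\omega,\mu)$ be a compact Hamiltonian $K$-orbifold, with invariant moment map $\psi\colon X\to\Delta$. For a rational vector $\xi\in\mathfrak t$, define
$$f_\xi=\langle\psi,\xi\rangle,\qquad U_\xi=\{x\in X\colon K_{\psi(x)}\text{ centralizes }\xi\}.$$
The set $U_\xi$ is open. By the cross-section theorem, $f_\xi$ is smooth on $U_\xi$ and generates a circle action there \cite{gs,woodward96}. This action commutes with $K$, and it agrees with that of $\exp(\RR\xi)$ at points where $\mu\in\Delta$. In particular, its orbits are contained in $K$-orbits. These circles make up the torus that acts globally on the symplectic contraction of $X$.

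If $\{f_\xi\ge a\}\subseteq U_\xi$ and $a$ is a regular value of $f_\xi$, we call the resulting cut a \emph{Thimm cut}. Its pieces are again compact Hamiltonian $K$-orbifolds.

\section{Locally K\"ahler Hamiltonian orbifolds}\label{s:local}

From now on, a Hamiltonian orbifold is called \emph{K\"ahler} if it has an invariant complex structure for which the given symplectic form is a K\"ahler form. The empty orbifold is K\"ahler. A regular reduction of a K\"ahler orbifold is K\"ahler, and so is a cut by a circle that acts holomorphically. We use the fact that for a compact connected group $L$, the polar decomposition $T^*L\cong L^{\CC}$ makes $T^*L$ a K\"ahler $L\times L$-manifold \cite{hall}.

Thimm circles are usually not holomorphic. The following lemma lets us change the complex structure locally so that they are. It plays the role that horospherical degeneration plays in \cite{hmm}.

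\begin{Lemma}\label{lem:section}
Let $\lambda\in\mathfrak k^*$ and $L=K_\lambda$, and let $\mathfrak S$ be a sufficiently small $L$-invariant ball about $\lambda$ in $\mathfrak l^*\subseteq\mathfrak k^*$. Let $Y$ be a Hamiltonian $L$-orbifold with moment image in $\mathfrak S$, and let $K\times_LY$ be the Hamiltonian $K$-orbifold with cross-section $Y$.
\begin{enumerate}
\item If $Y$ is K\"ahler, then so is $K\times_LY$. Every holomorphic action on $Y$ that commutes with $L$ extends to a holomorphic action on $K\times_LY$.
\item If $K\times_LY$ is K\"ahler, then so is $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\mathfrak m$ be the $L$-invariant complement of $\mathfrak l$ in $\mathfrak k$. At $y\in Y$, the tangent space of $K\times_LY$ is the symplectic direct sum $\mathfrak m\oplus T_yY$, where $\mathfrak m$ has the form $\langle\mu(y),[\cdot,\cdot]\rangle$. Give $\mathfrak m$ the complex structure of the K\"ahler coadjoint orbit $K\lambda$. Its $i$-eigenspace $\mathfrak u$ satisfies $[\mathfrak l,\mathfrak u]\subseteq\mathfrak u$ and $[\mathfrak u,\mathfrak u]\subseteq\mathfrak u$. Together with the complex structure of $Y$, this defines an invariant almost complex structure on $K\times_LY$.

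On $K\times Y$, consider the left invariant vector fields from $\mathfrak u$, the bundle $T^{1,0}Y$, and the generators of the diagonal $L$-action. They span an involutive distribution, so the almost complex structure is integrable. The form on $\mathfrak m$ has type $(1,1)$ because $\mu(y)\in\mathfrak l^*$ annihilates $\mathfrak u$. It is positive because $\mu(y)$ is close to $\lambda$. The last assertion is clear from the construction.

(2) Let $W=K\times\mathfrak S\subseteq T^*K$, with signs chosen so that the left action has moment map $(k,\nu)\mapsto-k\nu$. Then $W=K\times_L(L\times\mathfrak S)$, and $L\times\mathfrak S$ is open in $T^*L$. By (1), applied at $-\lambda$, the manifold $W$ has a K\"ahler structure invariant under the left action of $K$ and the right action of $L$. The diagonal action of $K$ on $(K\times_LY)\times W$ is free, and its reduction at $0$ is $Y$. Thus $Y$ is K\"ahler.
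\end{proof}

For $\lambda\in\Delta$ and $Y=\mu^{-1}(\mathfrak S)$, the sets $K\times_LY\subseteq X$ are preimages of neighbourhoods of $\lambda$ under $\psi$. Since $X$ is compact, they form a neighbourhood basis of $\psi^{-1}(\lambda)$. So $X$ is locally K\"ahler over $\Delta$ if and only if it has a K\"ahler cross-section at every $\lambda\in\Delta$.

\begin{Corollary}\label{cor:closed}
If $X$ is locally K\"ahler over $\Delta$, then so are the pieces of any Thimm cut of $X$.
\end{Corollary}

\begin{proof}
We only need to consider $\lambda\in\psi(X)$ with $\langle\lambda,\xi\rangle=a$. Then $\xi$ is central in $K_\lambda$, so it acts holomorphically on a K\"ahler cross-section $Y$ at $\lambda$. The cross-sections of $X_\pm$ and $D$ are the cuts and the reduction of $Y$ by this circle.
\end{proof}

We call a compact Hamiltonian $K$-orbifold \emph{multiplicity free} if every non-empty fiber of $\psi$ is a single $K$-orbit. This property passes to the pieces of a Thimm cut.

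\begin{Lemma}\label{lem:mf}
A compact multiplicity free orbifold $X$ is locally K\"ahler over $\Delta$, and $X^T$ is finite.
\end{Lemma}

\begin{proof}
Let $\lambda\in\psi(X)$ and $L=K_\lambda$. Then $\mu^{-1}(\lambda)$ is a single $L$-orbit in the cross-section at $\lambda$, and $\mu-\lambda$ is a moment map for $L$ that vanishes on it. By the local normal form, a neighbourhood of this orbit is isomorphic to an open subset of $(T^*L\times V)\sslash_0\Gamma$. Here $\Gamma$ is a finite extension of the stabilizer and $V$ is a unitary representation of $\Gamma$. This model is K\"ahler. Since $X$ is compact, the neighbourhood contains $\mu^{-1}(\mathfrak S)$ for small $\mathfrak S$.

The map $\mu$ is constant on each component of $X^T$, so each component lies in one $K$-orbit. An orbit contains only finitely many $T$-fixed points.
\end{proof}

Near a wall of $\Delta$, we cannot shrink an orbifold using holomorphic circles alone. We need one further cut which is known to preserve K\"ahler structures. Let $L$ be a compact connected group with maximal torus $T$ and simple roots $\alpha_i$, $i\in I$. Write each $\lambda\in\mathfrak t^*$ as
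\begin{equation}\label{coordinates}
\lambda=\zeta(\lambda)+\sum_{i\in I}\lambda_i\alpha_i,
\end{equation}
where $\zeta(\lambda)$ is fixed by $L$. Then $\lambda_i=\langle\lambda,\varpi_i\rangle$, where the $\varpi_i$ are the fundamental coweights of $L'=[L,L]$, and $\lambda_i\ge0$ if $\lambda$ is dominant. Let $C_L\subseteq\RR_{>0}^I$ be the open convex cone of those $c$ for which $\sum c_i\alpha_i$ is regular and dominant for $L$.

Suppose that $c\in C_L$, that $\lambda_i\ge c_i$, and that $\lambda_k\le c_k$ for $k\ne i$. Since $\langle\alpha_k,\alpha_i^\vee\rangle\le0$ for $k\ne i$,
\begin{equation}\label{positive}
\langle\lambda,\alpha_i^\vee\rangle\ \ge\ \Big\langle\sum_{k\in I}c_k\alpha_k,\alpha_i^\vee\Big\rangle\ >\ 0.
\end{equation}
For a Hamiltonian $L$-orbifold $Y$, consider the subset where $f_{\varpi_i}\le c_i$ for all $i$. By \eqref{positive}, the circle generated by $f_{\varpi_i}$ is defined at the points of this subset where $f_{\varpi_i}=c_i$. Collapsing all these circles gives Woodward's cut $Y_{\le c}$ \cite{woodward96,meinrenken}. We call $c$ \emph{regular} if the tori being collapsed act locally freely, in which case $Y_{\le c}$ is a Hamiltonian $L$-orbifold.

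\begin{Theorem}[Martens-Thaddeus \cite{mt}]\label{th:mt}
For $c\in C_L$, the universal cut $(T^*L')_{\le c}$ is a compact K\"ahler $L'\times L'$-orbifold.
\end{Theorem}

This is a special case of their theorem for polytopes whose outward normals are dominant. For adjoint $L'$, the universal cut is the wonderful compactification of the complexified group. Since $Y=(Y\times T^*L')\sslash_0L'$ and cutting commutes with reduction, we have
\begin{equation}\label{universal}
Y_{\le c}=\big(Y\times(T^*L')_{\le c}\big)\sslash_0L'
\end{equation}
for regular $c$. Hence $Y_{\le c}$ is K\"ahler whenever $Y$ is.

We can now cut any orbifold that is locally K\"ahler over $\Delta$ into K\"ahler pieces. We state this as an induction principle.

\begin{Proposition}\label{prop:devissage}
Let $\mathcal C$ be a class of compact Hamiltonian $K$-orbifolds that are locally K\"ahler over $\Delta$. Call a Thimm cut of a member of $\mathcal C$ \emph{allowed} if its three pieces are in $\mathcal C$. Assume that for all $X\in\mathcal C$ and all rational $\xi$, almost every $a$ with $\{f_\xi\ge a\}\subseteq U_\xi$ gives an allowed cut. Let $\mathcal G\subseteq\mathcal C$ be a subclass such that:
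\begin{enumerate}[a)]
\item every K\"ahler member of $\mathcal C$ is in $\mathcal G$, and
\item $X\in\mathcal G$ whenever the three pieces of an allowed cut of $X$ are in $\mathcal G$.
\end{enumerate}
Then $\mathcal G=\mathcal C$.
\end{Proposition}

\begin{proof}
Call a member of $\mathcal C$ \emph{bad} if it is not in $\mathcal G$. For $X\in\mathcal C$, let $J(X)$ be the set of indices $j$ of simple roots of $K$ such that $\langle\psi,\alpha_j^\vee\rangle>0$ everywhere on $X$. Suppose there is a bad $X$. Choose one of minimal dimension, and among these, one for which $J=J(X)$ is as large as possible. By b) and minimality, every allowed cut of a bad orbifold of this dimension has a bad piece $X_+$ or $X_-$.

Let $I$ be the complement of $J$, and let $L\subseteq K$ be the Levi subgroup with simple roots $\alpha_i$, $i\in I$. Then $K_{\psi(x)}\subseteq L$ for all $x\in X$. We use the coordinates \eqref{coordinates} for $L$.

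\emph{Step 1: shrinking the central directions.} For rational $\xi$ in the center of $\mathfrak l$ we have $U_\xi=X$. If $f_\xi$ is not constant, make an allowed cut in the middle third of the interval spanned by its values, and keep a bad piece. Repeat this, running cyclically through a basis of the center. We obtain bad orbifolds $X^{(m)}$ such that the nested compact sets $\zeta\psi(X^{(m)})$ shrink to a point $\zeta_0$.

We have $\zeta_0=\zeta(\lambda)$ for some $\lambda\in\psi(X)$. For $j\in J$,
$$\langle\zeta_0,\alpha_j^\vee\rangle=\langle\lambda,\alpha_j^\vee\rangle-\sum_{i\in I}\lambda_i\langle\alpha_i,\alpha_j^\vee\rangle\ \ge\ \langle\lambda,\alpha_j^\vee\rangle>0.$$
So $\zeta_0\in\Delta$ and $K_{\zeta_0}=L$. Fix a K\"ahler cross-section $Y=\mu^{-1}(\mathfrak S)$ of $X$ at $\zeta_0$, possibly empty, with $\mathfrak S$ as in Lemma \ref{lem:section}. The cross-section $Y^{(m)}$ of $X^{(m)}$ over $\mathfrak S$ is obtained from $Y$ by cutting with central circles of $L$, so it is K\"ahler.

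Choose $m$ and $\varepsilon>0$ such that $\mathfrak S$ contains every $\lambda$ with $\zeta(\lambda)\in\zeta\psi(X^{(m)})$ and $0\le\lambda_i\le\varepsilon$ for all $i\in I$.

\emph{Step 2: shrinking the other directions.} If $I$ is empty, this step is vacuous. Otherwise, choose a sequence $c^0,\dots,c^N$ in $C_L$ such that
\begin{itemize}
\item $f_{\varpi_i}<c^0_i$ on $X^{(m)}$ and $c^N_i<\varepsilon$, for all $i$, and
\item $c^{s+1}$ is obtained from $c^s$ by decreasing one coordinate.
\end{itemize}
Such a staircase exists along any ray in the open cone $C_L$, and these conditions survive small changes of the levels.

Put $Z^0=X^{(m)}$. Suppose we have a bad orbifold $Z^s$ on which $f_{\varpi_k}\le c^s_k$ for all $k$, and that the next step decreases the $i$-th coordinate. By \eqref{positive}, applied with $c=c^{s+1}$, we have $\langle\psi,\alpha_i^\vee\rangle>0$ on the set $\{f_{\varpi_i}\ge c_i^{s+1}\}\subseteq Z^s$. This set therefore lies in $U_{\varpi_i}$. After a small change of the level $c^{s+1}_i$, we get an allowed cut of $Z^s$. Its upper piece has $J(Z^s_+)\supseteq J\cup\{i\}$, so it is not bad, by the choice of $X$. Hence $Z^{s+1}=Z^s_-$ is bad.

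\emph{Step 3: the last piece.} Let $c=c^N$. In each direction, the last cut of Step 2 discards the hypersurfaces collapsed earlier in that direction. By the choice of $m$ and $\varepsilon$, it follows that
$$Z^N=K\times_L\big(Y^{(m)}\big)_{\le c}.$$
The vector $c$ is regular because each cut was made at a regular value. By \eqref{universal} and Theorem \ref{th:mt}, $(Y^{(m)})_{\le c}$ is K\"ahler. By Lemma \ref{lem:section}, $Z^N$ is K\"ahler. Since $Z^N$ is bad, this contradicts a).
\end{proof}

\section{Hodge theory of multiplicity free manifolds}\label{s:hodge}

The K\"ahler pieces found in Section \ref{s:local} have unrelated complex structures, whereas Proposition \ref{prop:gluing} requires compatible Hodge structures. We first show that when the fixed points are isolated, all the pieces are Hodge-Tate, so that compatibility is automatic.

Let $X$ be a compact symplectic orbifold with a compatible almost complex structure. Let $\ind_p(X)$ be the index of the Spin$^c$ Dirac operator twisted by $\Lambda^{p,0}T^*X$ \cite{kawasaki}. It does not depend on the almost complex structure, and it equals $\sum_q(-1)^qh^{p,q}$ if $X$ is K\"ahler. Define
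$$\delta(X)=\sum_p(-t)^p\ind_p(X)-\sum_kb_k(X)\,t^{k/2}.$$
This is the difference between the $\chi_y$-genus and the Poincar\'e polynomial, and it vanishes for a point. For manifolds, the next lemma is the standard combination of Morse theory with the rigidity of the $\chi_y$-genus (cf. \cite{kosniowski,jr}).

\begin{Lemma}\label{lem:localization}
If $h$ generates a circle action on $X$, then $\delta(X)=\sum_Ft^{d(F)}\delta(F)$. Here $F$ runs over the fixed components and $2d(F)$ is the Morse index of $h$ at $F$.
\end{Lemma}

\begin{proof}
The formula holds for the Poincar\'e polynomial because $h$ is perfect. The equivariant version of $\sum_p(-t)^p\ind_p(X)$ is a Laurent polynomial in $z\in S^1$. By the fixed point formula for orbifolds \cite{vergne,meinrenken}, it is a sum of contributions from the components $F$. The contribution of $F$ is Kawasaki's integral for $\sum_p(-t)^p\ind_p(F)$, with an extra factor
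$$\frac{1-t\,u\,z^{-w}}{1-u\,z^{-w}}$$
for each normal weight $w\ne0$. Here $u$ is a root of unity times the exponential of a Chern root.

As $z\to0$ or $z\to\infty$, each factor tends to $1$ or to $t$, according to the sign of $w$. The Laurent polynomial is therefore bounded, hence constant, and equal to both limits. In one of the two limits, the factors at $F$ multiply to $t^{d(F)}$.
\end{proof}

\begin{Lemma}\label{lem:tate}
A compact K\"ahler orbifold $X$ has $\delta(X)=0$ if and only if it is Hodge-Tate.
\end{Lemma}

\begin{proof}
If $X$ is Hodge-Tate, then clearly $\delta(X)=0$. Conversely, suppose $\delta(X)=0$. The odd Betti numbers vanish, since the first sum in $\delta(X)$ has only integer powers of $t$. Thus $\sum h^{p,q}t^p=\sum h^{p,q}t^{(p+q)/2}$. Apply $(t\,d/dt)^2$ at $t=1$ and use $h^{p,q}=h^{q,p}$. This gives $\sum h^{p,q}(p-q)^2=0$.
\end{proof}

Cutting creates new fixed components, which may have positive dimension even if $X^T$ is finite. They are controlled by the following lemma.

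\begin{Lemma}\label{lem:fixed}
Let $X$ be a compact Hamiltonian $K$-orbifold such that $\delta(F)=0$ for every component $F$ of $X^T$. Then the pieces of any Thimm cut of $X$ have the same property.
\end{Lemma}

\begin{proof}
Let the cut be along $f_\xi=a$. Points of $X^T\cap U_\xi$ are critical for $f_\xi$, so $X^T$ misses the hypersurface. Since $\mu$ is constant on fixed components, each fixed component of a piece is a component of $X^T$ or of $D^T$. Let $G$ be a component of $D^T$. After applying an element of the Weyl group, we may assume $\mu(G)=\lambda\in\Delta$.

Let $\widetilde G\subseteq\mu^{-1}(\lambda)$ be the preimage of $G$ in $X$. It is connected, and the Thimm circle acts on it locally freely as $\exp(\RR\xi)\subseteq T$. The $T$-orbits in $\widetilde G$ are the orbits of this circle. By the slice theorem, there is a subtorus $T_0\subseteq T$ of codimension one which fixes $\widetilde G$, and $\xi\notin\mathfrak t_0$. Let $L_0$ be the centralizer of $T_0$ in $K$. It acts on $X^{T_0}$ in a Hamiltonian way. We distinguish two cases.
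\begin{itemize}
\item If $L_0=T$, let $Y=X^{T_0}$ and $h=\langle\mu,\xi\rangle$.
\item Otherwise $L_0$ has a single positive root $\beta$, and $\ker\beta=\mathfrak t_0$. Then $\beta(\xi)\ne0$. Since $K_\lambda$ centralizes $\xi$, we get $\langle\lambda,\beta^\vee\rangle>0$. Let $h=\langle\mu,\beta^\vee\rangle$, and let $Y$ be the symplectic cross-section $\{x\in X^{T_0}\colon\mu(x)\in\mathfrak t^*,\ h(x)>0\}$.
\end{itemize}
In both cases, replace $Y$ by its component containing $\widetilde G$, and let $b$ be the value of $h$ on $\widetilde G$. The function $h$ generates the action of $T/T_0$ on $Y$, and $\{h\ge b\}$ is compact.

The moment map of $T_0$ is constant on $Y$, so $h^{-1}(b)=Y\cap\mu^{-1}(\lambda)$. The Thimm circle acts locally freely on this set, so $b$ is a regular value of $h$. The image of this set in $D$ is fixed by $T$ and contains $G$. Hence $G$ is a component of the reduction of $Y$ at $b$.

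Cut $Y$ at $b$, and let $\widehat Y$ be the component of the upper piece that contains $G$. It is a compact connected Hamiltonian circle orbifold, so its minimum set is connected, and equals $G$. This set has codimension two. All other fixed components of $\widehat Y$ are components of $X^T$. Lemma \ref{lem:localization}, applied to $h$ and to $-h$, gives $\delta(G)=\delta(\widehat Y)=t\,\delta(G)$. Thus $\delta(G)=0$.
\end{proof}

With these lemmas, we obtain the local-to-global principle.

\begin{Theorem}\label{th:local}
Let $X$ be a compact Hamiltonian $K$-orbifold that is locally K\"ahler over $\Delta$. Suppose that $X^T$ is finite or, more generally, that $\delta(F)=0$ for every component $F$ of $X^T$. Then $H^*(X)$ is concentrated in even degrees, and its Hodge-Tate structure is polarized. In particular, $X$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relations.
\end{Theorem}

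\begin{proof}
Let $\mathcal C$ be the class of orbifolds satisfying the hypotheses, and $\mathcal G$ the subclass satisfying the conclusion. By Corollary \ref{cor:closed} and Lemma \ref{lem:fixed}, every Thimm cut is allowed. Almost every level is regular, by Sard's theorem. We check the two conditions of Proposition \ref{prop:devissage}.

If $X\in\mathcal C$, then $\delta(X)=0$, by Lemma \ref{lem:localization} applied to a generic circle in $T$. If $X$ is also K\"ahler, then it is Hodge-Tate by Lemma \ref{lem:tate}, so $X\in\mathcal G$. This is condition a). Every degree preserving linear map between Hodge-Tate structures is a morphism, so condition b) follows from Proposition \ref{prop:gluing}.
\end{proof}

Combining this with Lemma \ref{lem:mf} gives our main result.

\begin{Theorem}\label{th:mf}
Let $K$ be any compact connected Lie group. Every compact multiplicity free Hamiltonian $K$-manifold, or orbifold, satisfies the hard Lefschetz theorem and the Hodge-Riemann relations for its Hodge-Tate structure. \qed
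\end{Theorem}

\begin{Remark}
Let $M$ be connected of dimension $2n$, and as in Theorem \ref{th:local} or \ref{th:mf}. Then $b_0\le b_2\le\dots\le b_{2\lfloor n/2\rfloor}$. For $n\ge2$, the form $\int_Mx^2\omega^{n-2}$ on $H^2(M)$ has signature $(1,b_2-1)$. By Mathieu's theorem \cite{mathieu}, every cohomology class of $M$ has a symplectically harmonic representative.
\end{Remark}

\subsection{Quotients and non-abelian cuts}

We now treat spaces that need not be Hodge-Tate. Let $H\le K$ be a closed connected subgroup, and let $N$ be a compact K\"ahler Hamiltonian $H$-manifold. The equivariant cohomology $H^*_H(N)$ has a natural Hodge structure, and for K\"ahler quotients the Kirwan map is a morphism of Hodge structures \cite[\S14]{kirwan}.

Let $Z$ be a compact $H$-space whose cohomology is concentrated in even degrees. Then $Z$ is equivariantly formal, and
$$R(Z):=H^*_H(N\times Z)=H^*_H(N)\otimes_{H^*(BH)}H^*_H(Z).$$
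Give $R(Z)$ the Hodge structure in which $H^{2k}_H(Z)$ has type $(k,k)$. It is functorial in $Z$. This applies to compact multiplicity free $K$-orbifolds, which have Morse functions with only even indices by Lemma \ref{lem:mf}.

\begin{Theorem}\label{th:quotient}
Let $Z$ be a compact multiplicity free $K$-orbifold, and suppose that $0$ is a regular value of the moment map of $H$ on $N\times Z$. Then $Q(Z)=(N\times Z)\sslash_0H$ has a polarized Hodge structure for which the Kirwan map $\kappa_Z\colon R(Z)\to H^*(Q(Z))$ is a morphism. In particular, $Q(Z)$ satisfies the hard Lefschetz theorem in all degrees.
\end{Theorem}

\begin{proof}
Let $\mathcal C$ be the class of $Z$ satisfying the hypotheses, and $\mathcal G$ the subclass satisfying the conclusion. A function $f_\xi$ on $Z$ descends to $Q(Z)$, together with its circle action. A Thimm cut of $Z$, with pieces $Z_\pm$ and $D$, is allowed exactly when its level is also regular on $Q(Z)$. This holds for almost every level. In that case $Q(Z_\pm)$ and $Q(D)$ are the pieces of a cut of $Q(Z)$, in the sense of Section \ref{s:cut}. We check the two conditions of Proposition \ref{prop:devissage}.

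If $Z\in\mathcal C$ is K\"ahler, then it is Hodge-Tate by Lemmas \ref{lem:mf}, \ref{lem:localization} and \ref{lem:tate}. So our Hodge structure on $R(Z)$ is the one defined by the K\"ahler structure of $N\times Z$. The quotient $Q(Z)$ is K\"ahler, and $\kappa_Z$ is a morphism. This is condition a).

Suppose now that $Z_\pm$ and $D$ are in $\mathcal G$. Their Kirwan maps are surjective morphisms and commute with restriction. It follows that the map $r$ for the cut of $Q(Z)$ is a morphism. By Proposition \ref{prop:gluing}, $Q(Z)$ has a polarized Hodge structure for which $\pi^*\colon\ker r\to H^*(Q(Z))$ is a morphism.

It remains to show that $\kappa_Z$ is a morphism. Let $Z_0=Z_+\cup_DZ_-$. By Lemma \ref{lem:cohomology}, $H^*(Z_0)$ is concentrated in even degrees and surjects onto $H^*(Z)$. By equivariant formality and the graded Nakayama lemma, the morphism $\pi^*\colon R(Z_0)\to R(Z)$ is surjective. Restriction to the zero level defines a map
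$$\kappa_0\colon R(Z_0)\to H^*\big(Q(Z_+)\cup_{Q(D)}Q(Z_-)\big)=\ker r.$$
It is a morphism because its two components factor through $\kappa_{Z_+}$ and $\kappa_{Z_-}$. Since $\kappa_Z\pi^*=\pi^*\kappa_0$, the map $\kappa_Z$ is a morphism. This is condition b).
\end{proof}

Taking $N$ to be a coadjoint orbit of $H$, we see that every regular reduction of a multiplicity free manifold by a closed connected subgroup satisfies hard Lefschetz.

For a second application, let $P\subseteq\Delta$ be a simple polytope with rational normals, whose facets meet the walls of $\Delta$ perpendicularly. Woodward's cut of a Hamiltonian $K$-manifold $N$ along $P$ is $N_P=(N\times(T^*K)_P)\sslash_0K$ \cite{mt}. The universal cut $(T^*K)_P$ is a compact multiplicity free $K\times K$-orbifold, but in general it is not K\"ahler. Theorem \ref{th:quotient}, applied to the subgroup $K\times\{1\}$ of $K\times K$, gives the following.

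\begin{Corollary}\label{cor:cut}
If $N$ is a compact K\"ahler Hamiltonian $K$-manifold and the reduction defining $N_P$ is regular, then $N_P$ has a polarized Hodge structure. \qed
\end{Corollary}

\begin{Remark}
Woodward's example \cite{woodward98} is a cut of this kind, so the polarized Hodge structures constructed here need not come from any invariant K\"ahler structure. We do not settle Karshon's question for manifolds that are not locally K\"ahler over $\Delta$. Nor do we decide whether every multiplicity free manifold is diffeomorphic to a K\"ahler manifold. Theorem \ref{th:mf} shows that neither hard Lefschetz nor the Hodge-Riemann relations can obstruct this.
\end{Remark}

\end{document}
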